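# Inverse melting and a closed melting line in a lattice gas with a radial pair potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A crystal melts inversely when isobaric cooling turns it into a fluid. I prove that this happens in a triangular-lattice gas of identical, structureless particles, whose finite-range interaction depends on distance only. The low-temperature phase is a true fluid, with a unique Gibbs state and exponentially decaying correlations, and the transition is first-order. The melting line is a closed, strictly convex curve in the temperature–pressure plane. It therefore displays all four kinds of melting envisaged by Tammann, including the helium type, in which the crystal is both denser and more entropic than the fluid. The line and the coexisting densities and entropies are obtained in closed form in the limit of long range. The proof combines a geometric analysis of the allowed configurations with a convergent contour expansion.

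## I. Introduction

A few substances freeze when they are heated at constant pressure. This behavior, called inverse melting (IM), is found in helium and in the polymer P4MP1. Along a melting line,

$$
\frac{dP}{dT}=\frac{s_S-s_F}{v_S-v_F},\tag{1.1}
$$

where $s$ and $v$ are the entropy and volume per particle of the solid (S) and of the fluid (F). IM means $s_S>s_F$. The slope is then negative in helium, where the solid is the denser phase, and positive in P4MP1. Tammann imagined these two cases, ordinary melting and ice-like melting as the four arcs of one closed loop [1,2].

The first models of IM gave the particles internal states [3,4]. Prestipino [5] asked whether the radial dependence of a pair potential could be enough in a triangular-lattice gas. For his LG56 model he found a coexistence line of negative slope, over a pressure range of about 3%. However, the phase on the cold side of that line is crystalline at low temperature, and his simulations suggested a weak transition between it and the liquid. He left open whether a dense solid can melt on cooling into a real fluid.

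Later simulations of core-softened disks showed IM into a denser liquid [6]. Approximate theories showed that association into clusters can cause freezing on heating [7] and closed gas–liquid loops [8]. I borrow from these last two works the idea of lowering the entropy of the fluid by association. Exact results on reentrance exist for frustrated Ising models [9]. Order at arbitrarily high temperature was recently proved for lattice models with unbounded occupation numbers [10–12]. I know of no proof of IM for structureless particles with a radial potential.

This paper gives such a proof, and it establishes the whole of Tammann's loop in a single model. The potential is built for the purpose. It has two wells and several forbidden shells, and it depends on one large parameter.

Section II defines the model and classifies its configurations. Section III sets up the contour method. Section IV states the main theorem and derives the phase diagram, and Section V discusses its scope. The expansions are carried out in the Appendix.

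## II. Model

The lattice is $\mathbb L=\{m+n\zeta:m,n\in\mathbb Z\}$, with $\zeta=e^{i\pi/3}$. Each site holds at most one particle, and the energy $H$ is the sum of $v(r)$ over all pairs. I set $k_B=1$, write $\beta=1/T$, and measure volumes in sites.

Fix a large integer $a$. Let $k$ be the largest number of sites in a set of diameter at most $a$. Let $\nu$ be the number of sets attaining this maximum, up to translation. Put

$$
\ell=2^{\lfloor k/12\rfloor},\qquad D=40\ell,\qquad A=D^2,\qquad 
\mathcal D=\{|40+u|:u\in\mathbb L,\ |u|\le2\}\subset[38,42].
$$

With $\epsilon>0$ as the energy unit, the potential is

$$
v(r)=\begin{cases}
-J,&0<r\le a,\\
0,&r=\sqrt3\,\ell,\\
-\epsilon,&r\in\ell\mathcal D,\\
+\infty,&\text{all other } r\le50\ell,\\
0,&r>50\ell .
\end{cases}\tag{2.1}
$$

The inner depth $J$ is fixed by

$$
J=\frac{18\epsilon(k+\theta)}{k(k-1)},\qquad 
kA\nu\,2^{-k/3}e^{\lambda\theta}=1,\qquad \lambda=\ln(kA)-\tfrac13\ln2 .\tag{2.2}
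$$

A rhombus with $\lfloor a/2\rfloor+1$ sites per side shows that $k\ge a^2/4$, so $a\ll\ell$. Let $\bar\nu$ count, up to translation, the sets of diameter at most $a$ that contain every site of their convex hull. Such a set meets each row in an interval. Hence $\nu\le\bar\nu\le(4a+2)^{2(4a+1)}=e^{o(k)}$, and as $a\to\infty$,

$$
\lambda/k\to\tfrac16\ln2,\qquad \theta\to1 .\tag{2.3}
$$

From now on $a$ is sufficiently large. The symbols $C,c$ denote positive constants that depend neither on $a$ nor on the thermodynamic state, and may change from line to line.

In a configuration with no forbidden distance, the relation "distance at most $\sqrt3\ell$" is transitive, since $2\sqrt3<38$. I call its classes *nodes*.

**Lemma 1.**

(a) A node is either *compact* or *open*. A compact node has at least two particles, diameter at most $a$, and no other particle within $50\ell$. An open node has one, two or three particles at mutual distance $\sqrt3\ell$. Two nodes with $n$ and $n'$ particles are either more than $50\ell$ apart or *bonded*, which means that all $nn'$ distances lie in $\ell\mathcal D$.

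(b) Call a connected set of the bond graph that is maximal a *network*. A node has at most six bonds. It has at most four if it contains an extreme point of its network.

(c) Two three-particle open nodes (*trimers*) are bonded if and only if their centers differ by $De$, where $e$ is one of the six unit vectors of $\mathbb L$.

(d) Call a trimer *regular* if it is bonded to six trimers. Rotating a regular trimer by $180^\circ$ gives an allowed configuration of the same energy.

*Proof.* (a) The form $m^2+mn+n^2$ is even only when $m$ and $n$ are both even. So a lattice vector whose squared length is a multiple of $\ell^2$ lies in $\ell\mathbb L$. This applies to every allowed distance in $(a,50\ell]$.

Suppose that particles $z,z'$ satisfy $0<|z-z'|\le a$, and that a third one satisfies $a<|z''-z|\le50\ell$. Then $\sqrt3\ell\le|z''-z|\le42\ell$, so $|z''-z'|$ also lies in $(a,50\ell]$. It follows that $z-z'\in\ell\mathbb L$, which is impossible. This gives the two kinds of node. The last assertion follows from $42+2\sqrt3<50$.

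(b) Fix a particle of the node and pick one particle from each bonded node. If two of the latter subtended an angle of at most $2\pi/7$, their squared distance would be at most
$$[4^2+4\cdot42^2\sin^2(\pi/7)]\,\ell^2<(38\ell)^2 .$$
So all angles exceed $2\pi/7$. At most six such directions fit in the plane, and at most four in a half-plane.

(c) Use $\ell$ as the unit. A trimer is $o\pm\{1,\zeta^2,\zeta^4\}$, where the center $o$ is a lattice site. The "if" part follows from the definition of $\mathcal D$.

Conversely, let the trimers centered at $o$ and $o'$ be bonded. Let $d$ be the vector from a particle of the first to $o'$. For the three particles $o'+u$ of the second,
$$|d+u|^2=1600+40j_u+i_u,\qquad j_u\in\mathbb Z,\quad 0\le i_u\le4 .$$
Multiply by $u$ and sum, using $\sum u=0$ and $\sum(d\cdot u)u=3d/2$. This gives
$$3d=40g+\textstyle\sum i_uu,\qquad g=\sum j_uu\in\mathbb L,\qquad |\sum i_uu|\le4 .$$
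Since $37\le|d|\le43$, we get $7<|g|^2<12$. The only lattice vectors in this range are $g=3e$.

Thus all three particles of the first trimer lie within $4/3$ of a point $o'-40e$, necessarily with the same $e$. Their mean squared distance from that point is $|o'-40e-o|^2+1\le16/9$. Hence the lattice vector $o'-40e-o$ vanishes.

(d) By (c), the six bonds survive the rotation. Any particle within range of the rotated trimer is within $51\ell$ of its center. Elementary geometry shows that it is then within $26\ell$ of one of the seven centers. It therefore belongs to one of the seven trimers. ∎

A node that is not a regular trimer is a *defect*. A compact node of $k$ particles is a *molecule*, and an unbonded one-particle node is a *free particle*. A *perfect crystal* has a trimer at every point of a coset $t+D\mathbb L$, with arbitrary orientations. There are $A$ such cosets.

In place of $T$ and the chemical potential $\mu$, I use

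$$
y=\kappa-\lambda,\qquad x=k\left(\beta\mu+\kappa+\tfrac13\ln2\right),\qquad\text{where }\kappa=9\beta\epsilon .\tag{2.4}
$$

All statements refer to the strip

$$
x\le4,\qquad-3\le y\le0 .\tag{2.5}
$$

In this strip $\xi:=e^{\beta\mu+\kappa}=2^{-1/3}e^{x/k}\le1$, $Ae^{-\kappa}\le C/k$, and $\kappa\ge ck$.

The weight $e^{-\beta H+\beta\mu N}$ is a product of one factor $\xi^ne^{-\kappa\delta}$ for each node, where $n$ is the size of the node. For a compact node,

$$
\delta=\frac{n(k-n)}{k-1}-\theta\,\frac{n(n-1)}{k(k-1)} .\tag{2.6}
$$

For an open node with $f$ bonded neighbors of sizes $n'$,

$$
\delta=n-\frac{fn^2}{18}+\sum_{n'}\frac{(n-n')^2}{36}.\tag{2.7}
$$

Indeed, summing (2.7) over a network gives its particle number minus $\frac19\sum_{\rm bonds}nn'$.

A regular trimer has $\delta=0$, so its two orientations together weigh $2\xi^3=e^{3x/k}$. By (2.2), the total weights of a free particle and of a molecule placed in a cell of $A$ sites are

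$$
A\xi e^{-\kappa}=\frac{e^{x/k-y}}k,\qquad A\nu\,\xi^ke^{\kappa\theta}=\frac{e^{x+\theta y}}k .\tag{2.8}
$$

All other defects are far more costly.

**Lemma 2.**

(a) Every open defect has $\delta\ge1/36$. A finite network with at least two particles and $b$ defects has $\sum\delta\ge1+b/144$.

(b) The sum of $A\xi^ne^{-\kappa\delta}$ over all shapes of compact nodes with $n<k$ is at most $e^{-ck}$.

*Proof.* (a) Equation (2.7) gives $\delta\ge2/3$ if $n\le2$. For a trimer it gives $\delta\ge3-f/2$, plus at least $1/36$ for each neighbor that is not a trimer. This proves the first claim.

A network with only one node has $\delta=n\ge2$. Otherwise, two particles realizing its diameter lie in different nodes. By Lemma 1(b), each of these has $\delta\ge2/3$. So $\sum\delta\ge4/3$ and $\sum\delta\ge b/36$. Average these bounds with weights $3/4$ and $1/4$.

(b) Every shape is a subset of one of the $\bar\nu$ convex sets. So there are at most $\bar\nu k^{\min(n,k-n)}$ shapes of size $n$. By (2.8), $\xi^ke^{\kappa\theta}\le1/A$. Hence size $n$ contributes at most
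$$\bar\nu\,k^{\min(n,k-n)}A^{1-n/k}e^{-\kappa n(k-n)/(k-1)} .$$
For $2\le n\le k/2$ we have $n(k-n)/(k-1)\ge1+n/4$, and this is at most $\bar\nu(ke^{-\kappa/4})^n$. For $n>k/2$ we use $A^{1/k}\le2$, and it is at most $\bar\nu(2ke^{-\kappa/2})^{k-n}$. Since $\bar\nu=e^{o(k)}$, the sum is exponentially small. ∎

## III. Method

I use Pirogov–Sinai theory in the form given by Zahradník [13,14]. Its standard theorems do not apply directly, because the range and the number of crystalline phases grow with $a$. The estimates are therefore redone here, uniformly in $a$.

The *anchor* of a node is its center if it is a trimer, and its lexicographically first particle otherwise. Anchors are at least $36\ell$ apart. The orientations of regular trimers are summed out by Lemma 1(d).

Write $\|m+n\zeta\|=\max(|m|,|n|)$ and $Q(z)=\{z':\|z'-z\|\le2D\}$. The constraints on a node anchored at $z$, and its weight, involve only nodes anchored in $Q(z)$. *Cells* are the $D\mathbb L$-translates of the rhombus $\Delta=\{m+n\zeta:0\le m,n<D\}$.

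Call $z$ *correct* if $Q(z)$ contains no anchor of a defect. There are then two possibilities.

- $Q(z)$ contains no anchor at all. Then $z$ gets the label $0$.
- $Q(z)$ contains a regular trimer. By Lemma 1(c), regular trimers then fill one coset $t+D\mathbb L$ throughout $Q(z)$, leaving no room for a second coset. Then $z$ gets the label $t$.

Neighboring correct sites have the same label.

A *contour* $\gamma$ is a finite connected component $\bar\gamma$ of the incorrect sites, together with the nodes anchored in it and the adjacent labels. On the triangular lattice, each component of the complement of $\bar\gamma$ has a connected boundary, and so carries one label. The outer label is the *type* $q$ of $\gamma$. The bounded components $h$ are its *holes*, with labels $q(h)$. The union of $\bar\gamma$ and its holes is $V(\gamma)$.

Filling each complementary component with the perfect state of its label gives the *canonical configuration* of $\gamma$, whose only contour is $\gamma$. As usual, locality implies that configurations correspond one-to-one to families of contours with matching labels and with disjoint, nonadjacent supports.

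I measure a contour by its number of defects, $b=b(\gamma)$. For a finite set $V$, let $\partial V$ be the number of cells containing a site of $V$ adjacent to $V^c$. The support $\bar\gamma$ is a union of $b$ rhombi $Q$, and each cell meets a bounded number of them. So there is an absolute constant $K\ge1$ such that

$$
|\bar\gamma|\le KAb,\qquad|V(\gamma)|\le KAb^2,\qquad\sum_h\partial h\le Kb ,\tag{3.1}
$$

and at most $Kb$ cells meet $\bar\gamma$ or its neighbors.

Spread the weight $e^{3x/k}$ of a regular trimer centered at $o$ evenly over $o+\Delta$. A correct site with label $q$ then has weight $e^{g_q}$, where $g_0=0$ and $g_t=3x/(kA)$. Let $W(\gamma)$ be the product of the factors $\xi^ne^{-\kappa\delta}$ of the defects of $\gamma$ and of the trimer weight spread over $\bar\gamma$. The latter factor is at most $2^b$.

Say that $\gamma$ is *inside* $V$ if $V(\gamma)\subset V$ and $V(\gamma)$ is not adjacent to $V^c$. Let $Z_q(V)$ be the total weight, within $V$, of the configurations that have label $q$ far away and all contours inside $V$. Iterating the sum over external contours gives

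$$
Z_q(V)=e^{g_q|V|}\sum_{\{\gamma\}}\prod_\gamma w(\gamma),\qquad 
w=WR,\qquad 
R(\gamma)=e^{-g_q|\bar\gamma|}\prod_h\frac{Z_{q(h)}(h)}{Z_q(h)} .\tag{3.2}
$$

The sum is over families of contours of type $q$ inside $V$ that are *compatible*, meaning that their supports are disjoint and nonadjacent.

Choose a smooth $\chi:\mathbb R\to[0,1]$ with $\chi(s)=1$ for $s\le4K$ and $\chi(s)=0$ for $s\ge4K+1$. Following the smooth truncation of [15], define

$$
w'(\gamma)=w(\gamma)\,\chi\!\left(b^{-1}\ln R(\gamma)\right).\tag{3.3}
$$

Let $Z'_q$ be (3.2) with $w'$ in place of $w$, and let $p_q=\lim|V|^{-1}\ln Z'_q(V)$. The construction commutes with all lattice translations, so the $A$ crystals have the same $p_t$. Write $p_S=p_t$ and $p_F=p_0$.

**Proposition.** In the strip (2.5), $p_F$ and $p_S$ exist, are $C^\infty$, and have the following properties.

(i) The pressure is given by $\beta P=\max(p_F,p_S)$.

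(ii) Where $p_F\ge p_S$, there is a translation-invariant Gibbs state with exponentially decaying correlations. Where $p_F>p_S$, it is the only Gibbs state.

(iii) Where $p_S\ge p_F$, there are $A$ distinct Gibbs states, which are translates of each other. In state $t$, each point of $t+D\mathbb L$ is the center of a trimer with probability at least $1-e^{-ck}$.

(iv) For $x\le-1$ we have $p_F>p_S$. On the rectangle $[-1,4]\times[-3,0]$, as $a\to\infty$,

$$
F:=\frac{kA}3\,p_F\to\frac{e^{-y}+e^{x+y}}3,\qquad G:=\frac{kA}3\,p_S\to x ,\tag{3.4}
$$

uniformly together with first and second derivatives.

The proof is in the Appendix.

## IV. Results

### A. The melting line

**Theorem.** For every sufficiently large $a$, the lattice gas (2.1) has a smooth closed melting line in the strip (2.5), with the following properties.

1. Outside the line the system is fluid. Its Gibbs state is unique, has all the symmetries of the lattice, and has exponentially decaying correlations. The pressure is $C^\infty$ there. This region is connected and extends to zero density.
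2. Inside the line the system is a crystal of period $D$, with at least $A$ distinct Gibbs states.
3. On the line the fluid and the crystals coexist, and the transition is first-order.
4. In the $T$–$P$ plane the line is a strictly convex loop of nonvanishing curvature, with the crystal inside. Its four points of extreme temperature or pressure divide it into these arcs:

| arc | $dP/dT$ | $s_S-s_F$ | $v_S-v_F$ | crystal melts on | type |
|---|---|---|---|---|---|
| lower right | $+$ | $-$ | $-$ | heating | ordinary |
| upper right | $-$ | $-$ | $+$ | heating | ice |
| upper left | $+$ | $+$ | $+$ | cooling | P4MP1 |
| lower left | $-$ | $+$ | $-$ | cooling | helium |

In particular, every isobar through the interior of the loop shows the sequence fluid, crystal, fluid on heating.

*Proof.* By (3.4), $\Phi=F-G$ converges in $C^2$ to

$$
\Phi_\infty=\tfrac13(e^{-y}+e^{x+y})-x .
$$

This function has a positive definite Hessian, and $\Phi_\infty(2,-1)=2e/3-2<0$. It is positive on the boundary of the rectangle:

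- On $x=-1$ this is evident.
- On $x=4$ it is at least $2e^2/3-4>0$.
- On $y=0$ it is at least $4/3-\ln3>0$.
- On $y=-3$ it exceeds $e^3/3-4>0$.

For large $a$, $\Phi$ has the same properties. Its zero set is therefore a smooth closed curve on which $\nabla\Phi\ne0$. This curve converges in $C^2$ to

$$
3x=e^{-y}+e^{x+y},\tag{4.1}
$$

whose curvature does not vanish. Statements 1–3 now follow from the Proposition. The transition is first-order because the gradient of $\max(p_F,p_S)$ jumps across the curve.

Since $P$ is strictly increasing in $\mu$, the map $(x,y)\mapsto(T,P)$ is continuous and one-to-one. It takes the interior of the curve to the interior of its image. On the curve,

$$
T=\frac{9\epsilon}{\lambda+y},\qquad P=\frac{27\epsilon}{kA}\,\frac{G}{\lambda+y}.\tag{4.2}
$$

The map $(x,y)\mapsto(G,y)$ tends to the identity in $C^2$, so it keeps the curvature nonzero. The map $(G,y)\mapsto(T,P)$ is projective, so it does the same. The image is thus a strictly convex loop.

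Both phases have positive density on the curve, by (3.4). Near the curve we can therefore solve for $\mu_F(T,P)$ and $\mu_S(T,P)$, which obey $d\mu=-s\,dT+v\,dP$. The crystal is stable where $\mu_S<\mu_F$. Hence $(s_F-s_S,\ v_S-v_F)$ is an outward normal to the loop. It passes once through each quadrant, and this gives the table. ∎

### B. The coexisting phases

For a phase with $p=3F/(kA)$, the density is $\rho=\partial p/\partial(\beta\mu)$. The entropy per particle is $s=(p-\beta\,\partial_\beta p)/\rho$, with the derivative taken at fixed $\mu$. By (2.4),

$$
\rho=\frac{3F_x}{A},\qquad 
s=\frac{F-(x-\frac k3\ln2)F_x-\kappa F_y}{kF_x},
$$

and likewise for $G$. Using (2.3) and (3.4), as $a\to\infty$,

$$
A\rho_S\to3,\qquad A\rho_F\to e^{x+y},\qquad 
s_S\to\frac{\ln2}3,\qquad s_F\to\frac{\ln2}6\left(1+e^{-x-2y}\right).\tag{4.3}
$$

The crystal owes its entropy to the two orientations of each trimer. The fluid has an entropy of about $\ln A$ for each free particle or molecule, but a molecule shares it among $k$ particles. On cooling, the free particles become scarce and $s_F$ drops below $s_S$.

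By (4.1) and (4.2), the extreme pressures occur in the limit at $y=-x/2$, where $s_F=s_S$. The corresponding values of $x$ are the roots of $3x=2e^{x/2}$, namely $x_1\approx1.24$ and $x_2\approx3.02$. IM therefore extends over a pressure ratio that tends to $x_2/x_1\approx2.4$.

The lowest temperature occurs where $e^{x+y}=3$, that is, where $\rho_F=\rho_S$. There $x\approx1.50$, the smaller root of $9(x-1)=e^x$. The helium arc thus spans about 20% in pressure. Along it, $\rho_F/\rho_S$ rises from $x_1/2\approx0.62$ to $1$.

The loop lies at $T\simeq54\epsilon/(k\ln2)$, and its relative width in temperature is of order $1/k$.

## V. Conclusions

A radial pair potential is enough to produce true IM in a triangular-lattice gas. The phase reached on cooling has a unique Gibbs state and is joined to the dilute gas without any transition. This is the property that could not be established in [5]. The same potential gives both known types of IM, as parts of a complete Tammann loop. The trimers and molecules responsible for this are formed by the interaction itself.

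The result has clear limits. The potential is artificial, and I have not estimated how large $a$ must be. The fluid has a number density comparable to that of the crystal, but it consists mostly of well-separated molecules, and there is no liquid–vapor transition in the region studied. Nothing is claimed outside the strip (2.5), in particular at $T=0$. Whether a potential with only a core, a shoulder and a well, such as LG56, shows true IM remains open.

## Appendix: Low-temperature expansions

### A.1 Contour weights

Call a contour *simple* if it has type $0$ and all its defects are free particles or molecules. Every finite network with a bond contains other defects. So a simple contour has no regular trimers, all its holes have label $0$, and $R=1$.

**Lemma 3.** Consider the contours of a given type that have $b$ defects and meet a given cell. Their total weight $\sum W$ is at most $(C/k)^b$. The nonsimple ones contribute at most $e^{-ck}(C/k)^b$.

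*Proof.* Work in the canonical configuration. For each defect, record:

- its anchor, with both coordinates rounded down to multiples of $\ell$;
- whether it is a molecule, another compact node, or one of the six open shapes;
- a flag telling whether a regular trimer is centered at the anchor minus $D$.

The rounded anchors are distinct. They form a set that is connected by steps of norm at most $162\ell$ and that comes within a bounded number of steps of the cell. So there are at most $C^b$ records.

Regular trimers form horizontal runs of spacing $D$. A run starts on the right at a flagged defect, or at infinity in the outer crystal. It stops at the first defect on its left, if there is one. The record and the type therefore fix the rounded anchors of all nodes. They also fix the bonds, since the rounded anchors of bonded nodes are at most $44\ell$ apart and all others are more than $46\ell$ apart.

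The anchors of a network lie in one coset of $\ell\mathbb L$. To specify the contour, it remains to choose one of $\ell^2\le A$ cosets for each finite network, including isolated nodes, and a shape for each compact node. If there is an infinite network, its coset is fixed by the type.

Sum over these choices using (2.8), Lemma 2 and $Ae^{-\kappa}\le1$. The resulting factors are:

- at most $C/k$ for each free particle or molecule;
- at most $e^{-ck}$ for each other compact node;
- at most $e^{-\kappa/144}$ for each other open defect.

A contour of crystal type has a defect in its infinite network, since an intact crystal leaves no room for other nodes. So every nonsimple contour has at least one exponentially small factor. ∎

### A.2 Cluster expansion

I use the following criterion ([16]; [14], Theorem 5.4). Suppose that
$$\sum_{\gamma'\text{ incompatible with }\gamma}|\tilde w(\gamma')|e^{b(\gamma')}\le b(\gamma)\quad\text{for all }\gamma .$$
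Then the logarithm of the sum $\tilde Z(V)$ over compatible families is an absolutely convergent sum of terms $\phi(X)$ over clusters $X$ of contours inside $V$. Each $\phi(X)$ is a combinatorial coefficient times the product of the weights in $X$. Moreover, $\sum_{X\ni\gamma}|\phi(X)|\le|\tilde w(\gamma)|e^{b(\gamma)}$.

Let $\tau=4K+1$. Let $\tilde w$ be any $D\mathbb L$-periodic weights with $0\le\tilde w\le We^{\tau b}$, for example $w'$. By Lemma 3, the criterion still holds after we multiply $\tilde w$ by $(k/C)^b$, for a large enough $C$, and multiply the nonsimple weights further by $e^{ck}$. With $b(X)=\sum_{\gamma\in X}b(\gamma)$, it follows that

$$
\sum_{X\text{ meets a given cell},\ b(X)=n}|\phi(X)|\le(C/k)^n .\tag{A.1}
$$

The clusters containing a nonsimple contour obey this bound with an extra factor $e^{-ck}$.

Spread each $\phi(X)$ evenly over its support, and let $\tilde\psi$ be the resulting average per site. Then, with $\eta=C/k$,

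$$
\big|\ln\tilde Z(V)-\tilde\psi|V|\big|\le\eta\,\partial V,\qquad0\le\tilde\psi\le\eta/A .\tag{A.2}
$$

Indeed, the error comes from cells cut by the boundary of $V$ and from clusters that meet $V$ without being inside it. Such a cluster lies within $Cb(X)$ cells of a boundary cell, so (A.1) bounds both contributions.

In particular $p_q=g_q+\psi_q$, where $\psi_q$ belongs to the weights $w'$. Also $p_F\ge0$, and $\psi_t\le e^{-ck}/A$.

### A.3 Stability

Put $\bar p=\max(p_F,p_S)$ and $\alpha_q=\bar p-p_q$. Call a contour of type $q$ *small* if $\alpha_q|V(\gamma)|\le1$, and *large* otherwise.

For use in A.5, I insert an extra factor into the partition function. Let $U$ be the union of the rhombi $Q$ around all anchors. Let $N_V$ be the number of sites of $V$ joined to $V^c$ by a path in $U$. Let $Y_q(V)$ be $Z_q(V)$ with each configuration weighted further by $e^{\sigma N_V}$, where
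$$\sigma=\tfrac12\min(\bar p-p_S,\,1/A).$$
Then $Y_q\ge Z_q$. For $q=0$ we have $N_V=0$, so $Y_0=Z_0$.

**Lemma 4.** Small contours have $w'=w$. For all $q$ and all finite $V$,

$$
Y_q(V)\le e^{\bar p|V|+\partial V}.\tag{A.3}
$$

*Proof.* The argument is an induction on $|V|$, following [13]. Let $\gamma$ be a small contour inside $V$. Its holes obey (A.3) by induction. They also obey
$$Z_q(h)\ge Z'_q(h)\ge e^{p_q|h|-\partial h}.$$
Since $\bar p\ge0$, we have $-g_q\le\alpha_q+\eta/A$. By (3.1),
$$\ln R\le\alpha_q|V(\gamma)|+3Kb\le4Kb ,$$
so $w'(\gamma)=w(\gamma)$.

Now group the configurations by the family $\Gamma$ of their large external contours, and put $E=V\setminus\bigcup_\Gamma V(\gamma)$. A contour of type $q$ nested in a small one is small. The configurations in $E$ therefore contribute at most
$$Z'_q(E)\le e^{p_q|E|+\eta\,\partial E},\qquad \partial E\le\partial V+K\sum_\Gamma b .$$
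For crystal $q$ we also have
$$N_V\le|E|+\sum_\Gamma\Big(|\bar\gamma|+\sum_hN_h\Big),\qquad\sigma\le\alpha_q/2 .$$
Applying (A.3) in the holes gives, for every $q$,

$$
Y_q(V)\le e^{\bar p|V|+\eta\,\partial V}\sum_\Gamma e^{-\alpha_q|E|/2}\prod_{\gamma\in\Gamma}W(\gamma)e^{3Kb}.\tag{A.4}
$$

Introduce auxiliary weights $\tilde w=We^{(3K+1)b}$ for large contours and $\tilde w=0$ for small ones. A large contour has $b^2>1/(KA\alpha_q)$. So (A.1) gives $\tilde\psi\le CK\alpha_q/k\le\alpha_q/2$. By (A.2) and (3.1),
$$e^{\tilde\psi|V(\gamma)|}\le e^{b}\prod_h\tilde Z(h).$$
The sum in (A.4) is therefore at most

$$
e^{-\tilde\psi|V|}\sum_\Gamma\prod_{\gamma\in\Gamma}\Big[\tilde w(\gamma)\prod_h\tilde Z(h)\Big]=e^{-\tilde\psi|V|}\tilde Z(V)\le e^{\eta\,\partial V}.
$$

Since $2\eta\le1$, this proves (A.3). ∎

If $\alpha_q=0$, all contours of type $q$ are small, and $Z_q=Z'_q$. This proves part (i) of the Proposition.

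The true weights then have a convergent expansion, with the standard consequences ([13]; [14], Chapter 7). Local expectations with boundary label $q$ converge as the distance to the boundary grows, uniformly in the shape of the region. The limit is a Gibbs state with exponentially decaying correlations, and it has the translation symmetry of the weights.

A given contour is external with probability at most $w(\gamma)$. For crystal $q$, Lemma 3 shows that a given site lies in some $V(\gamma)$ with probability at most $e^{-ck}$. Two different cosets contain points closer than $36\ell$, and these cannot both be anchors. So the $A$ states are distinct. This proves (iii) and the existence statement in (ii).

### A.4 The two pressures

The logarithm of the weight of any configuration is affine in $(x,y)$. Each node contributes at most $Ck$ to its gradient. A hole contains at most $Cb^2$ nodes, so the $m$-th derivatives of $\ln Z_q(h)$, which are cumulants, are bounded by $C_m(kb^2)^m$.

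It follows that the $m$-th derivatives of $w'(\gamma)$ are bounded by $C_m(kb^2)^mWe^{\tau b}$. For a simple contour, (2.8) gives the better bound $C_mb^mW$. Applying (A.1) to the weights $We^{\tau b}$ shows that the series for $\psi_q$ can be differentiated term by term any number of times.

Consider $A\psi_q$ and its first two derivatives. Clusters containing a nonsimple contour contribute $O(k^2e^{-ck})$. The other clusters with $b(X)\ge2$ contribute $O(k^{-2})$. What remains is a single free particle or a single molecule. By (2.8), in the $C^2$ sense,

$$
Ap_F=\frac{e^{x/k-y}+e^{x+\theta y}}k+O(k^{-2}),\qquad Ap_S=\frac{3x}k+O(k^2e^{-ck}).\tag{A.5}
$$

Since $\theta\to1$, this gives (3.4). For $x\le-1$ it gives $p_S<0\le p_F$. Part (iv) is proved.

### A.5 Uniqueness of the fluid

Assume $p_F>p_S$, so that $\sigma>0$. Let $\mathbb P$ be any Gibbs state. Call the connected components of $U$ *islands*. A finite island $I$ has an outer contour $\gamma$ of type $0$, and $|I|\le|\bar\gamma|+\sum_hN_h$.

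Given the nodes outside $V(\gamma)$, one may erase the contents of $V(\gamma)$ and fill each hole with a configuration of boundary label $0$. These alternatives have total weight $\prod_hZ_0(h)$. By (A.2) and (A.3), $Y_{q(h)}(h)/Z_0(h)\le e^{2\partial h}$. Apply this comparison to distinct contours $\gamma_1,\dots,\gamma_m$, innermost first. It gives

$$
\mathbb E\prod_j\Big[\mathbf 1\{\gamma_j\text{ is the outer contour of an island }I_j\}\,e^{\sigma|I_j|}\Big]\le\prod_jW(\gamma_j)e^{3Kb(\gamma_j)} .\tag{A.6}
$$

With Lemma 3, this has two consequences.

(α) A given site lies in a finite island of at least $m$ sites with probability at most $e^{-\sigma m}$.

(β) Let $M$ be the total size of the finite islands whose outer contours meet $n$ given cells. Then $\mathbb Ee^{\sigma M}\le e^n$.

Deleting $n$ nodes always leaves an allowed configuration, and it lowers the weight by at most a factor $e^{C_1n}$. Here the constants $C_1,C_2,\dots$ may depend on $a$, $T$ and $\mu$, but not on the box size $L$ below.

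Let $B_L=\{\|z\|\le LD\}$. Let $\mathcal K$ be the set of nodes anchored in $B_L$ that belong to infinite islands. Delete all nodes anchored in $B_{L+10}\setminus B_L$. This changes probabilities by at most a factor $e^{C_2L}$, including the number of preimages. The nodes of $\mathcal K$ now lie in finite islands whose outer contours meet a fixed set of $O(L)$ cells along this belt. By (β), for $C_3$ large enough,

$$
\mathbb P(|\mathcal K|>C_3L)\le e^{-L}.
$$

Suppose next that the origin lies in an infinite island and that $|\mathcal K|\le C_3L$. There are about $L/20$ disjoint belts of width $10D$ between $B_{L/2}$ and $B_L$. One of them contains at most $C_4$ nodes of $\mathcal K$. Delete these nodes.

The island of the origin can no longer cross that belt, but it still comes within $O(D)$ of it. So it is finite and has at least $L$ sites. The deletion costs a bounded factor in weight and has at most $L^{C_5}$ preimages. By (α),

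$$
\mathbb P(\text{the origin lies in an infinite island})\le e^{-L}+L^{C_6}e^{-\sigma L}\xrightarrow[L\to\infty]{}0 .
$$

The same holds at every site, so almost surely all islands are finite.

Finally, condition on the islands that meet or touch $B_L^c$. The rest of the box is a system with boundary label $0$. As $L\to\infty$, it contains any fixed neighborhood of the origin with probability tending to one. By the convergence stated in A.3, $\mathbb P$ equals the fluid state. This completes the proof of (ii), and of the Proposition. ∎

## References

[1] G. Tammann, *Kristallisieren und Schmelzen* (Barth, Leipzig, 1903).

[2] F. H. Stillinger and P. G. Debenedetti, Biophys. Chem. **105**, 211 (2003).

[3] M. R. Feeney, P. G. Debenedetti, and F. H. Stillinger, J. Chem. Phys. **119**, 4582 (2003).

[4] N. Schupper and N. M. Shnerb, Phys. Rev. E **72**, 046107 (2005).

[5] S. Prestipino, Phys. Rev. E **75**, 011107 (2007).

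[6] A. M. Almudallal, S. V. Buldyrev, and I. Saika-Voivod, J. Chem. Phys. **140**, 144505 (2014).

[7] Y. V. Kalyuzhnyi and P. T. Cummings, arXiv:1607.07251.

[8] A. Reinhardt *et al.*, arXiv:1010.4676.

[9] H. T. Diep and H. Giacomini, arXiv:1912.13042.

[10] Y. Han, X. Huang, Z. Komargodski, A. Lucas, and F. K. Popov, Nat. Commun. **17**, 87 (2026).

[11] E. Andriolo, M. Nguyen, E. Richards, and T. Sulejmanpasic, arXiv:2604.09768.

[12] R. Mehta, arXiv:2604.28026.

[13] M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).

[14] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017).

[15] M. Biskup, C. Borgs, J. T. Chayes, and R. Kotecký, J. Stat. Phys. **116**, 97 (2004).

[16] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
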